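\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openquestion}[theorem]{Open Question}
\newtheorem{mainquestion}{Main Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\st}[1]{\mathfrak{#1}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\PCSP}{\mathrm{PCSP}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\term}[1]{\llbracket #1\rrbracket}

\begin{document}

\title[Taylor Polymorphisms and Logical Reductions]{Taylor Polymorphisms and Logical Reductions in Infinite-Domain Constraint Satisfaction}
\author{Claude}
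\date{Autonomous unpublished manuscript}

\begin{abstract}
Taylor polymorphisms mark the border of NP-hardness for finite-domain Constraint Satisfaction Problems (CSPs). Over infinite domains they give no algorithm, and they are not preserved by the Datalog reductions which have recently been used to simplify the Bodirsky-Pinsker conjecture.

We prove that they nevertheless obstruct all such reductions. If a structure of arbitrary cardinality has a Taylor polymorphism, then 3-colouring does not reduce to its CSP, or to any Promise CSP sandwiching it, in first-order logic, Datalog, fixed-point logic, or finite-variable infinitary logic. The result is unconditional, and it extends to all problems solved by singleton relaxations over Taylor algebras. The proof uses Taylor identities as a secret sharing scheme. The hypothesis cannot be weakened to non-trivial height-1 identities, even for homogeneous structures in a finite signature.

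As a case study, we show that one uniform algorithm solves all tractable phylogeny CSPs, answering a question of Pinsker, Rydval, Sch\"obi, Spiess, and Winkler.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The finite-domain border}
For a structure $\st A$ with a finite relational signature, $\CSP(\st A)$ is the problem of deciding whether a finite structure $\st X$ has a homomorphism to $\st A$. A \emph{Taylor operation} is an operation $t$ such that, for every argument position, $t$ satisfies an identity
\[
t(u_1,\dots,u_n)\approx t(v_1,\dots,v_n),\qquad u_i,v_i\in\{x,y\},
\]
whose two sides differ in that position. We do not require idempotence. Cyclic, Siggers, and weak near-unanimity operations are examples.

Bulatov~\cite{Bul} and Zhuk~\cite{Zhuk} proved that the CSP of a finite structure with a Taylor polymorphism is in P. Every other finite structure pp-constructs the triangle $\st K_3$~\cite{BOP}, so that 3-colouring reduces to its CSP by gadgets.

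\subsection{Infinite domains and logical reductions}
The Bodirsky-Pinsker conjecture~\cite{BPP} predicts that the pp-construction of $\st K_3$ remains the only source of hardness for reducts of finitely bounded homogeneous structures. Pinsker, Rydval, Sch\"obi, Spiess, and Winkler~\cite{PRSSW} simplified its scope by means of Datalog reductions, and connected it to Promise CSPs (PCSPs). Datalog reductions are stronger than gadget reductions, and they can destroy identities of polymorphisms. For this reason, a separate argument was needed in~\cite{PRSSW} to show that the particular reductions used there respect the conjectured border.

For finite templates one can appeal to P${}\neq{}$NP to see that no efficient reduction leads from 3-colouring to a Taylor template. For infinite templates this argument is not available.

\begin{example}\label{ex:paths}
Let $L$ be any set of binary words. Encode a word $w$ as a directed path $\st P_w$ with labelled edges and marked endpoints, and let $\st B$ be the disjoint union of all $\st P_w$ with $w\in L$. Let $\st D$ consist of the non-empty finite subsets of $B$, where a tuple of sets is in a relation if these sets are the projections of a subset of the corresponding relation of $\st B$. Union is a commutative, and hence Taylor, polymorphism of $\st D$. On the other hand, $\st P_w\to\st D$ if and only if $w\in L$. So $\CSP(\st D)$ can be NP-hard, or undecidable.
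\end{example}

\subsection{Contributions}
We answer three questions on what polymorphisms say about logical reductions.

\begin{mainquestion}
Can a logical reduction lead from 3-colouring to an infinite template with a Taylor polymorphism?
\end{mainquestion}
\begin{mainquestion}
Can it lead to a template without one which is solved by a singleton relaxation?
\end{mainquestion}
\begin{mainquestion}
Does the absence of a pp-construction of $\st K_3$ exclude such reductions for all homogeneous templates in a finite signature?
\end{mainquestion}

All three answers are negative. We work with the finite-variable infinitary logic $L^\omega_{\infty\omega}$, which contains first-order logic, Datalog, and fixed-point logic.

\subsubsection{Taylor is an obstruction everywhere}

\begin{theorem}\label{thm:main}
Let $\st D$ be a structure of arbitrary cardinality with a finite relational signature and a Taylor polymorphism. Then there is no $L^\omega_{\infty\omega}$-reduction from $\CSP(\st K_3)$ to $\CSP(\st D)$. More generally, there is none to $\PCSP(\st S_1,\st S_2)$ whenever $\st S_1\to\st D\to\st S_2$.
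\end{theorem}

Consequently, the finite-domain border is the exact border for all idempotent varieties. Call a structure \emph{$\mathcal V$-compatible} if its domain carries an algebra from $\mathcal V$ whose operations are polymorphisms.

\begin{corollary}\label{cor:variety}
Let $\mathcal V$ be an idempotent variety. Either $\st K_3$ itself is $\mathcal V$-compatible, or $\CSP(\st K_3)$ has no $L^\omega_{\infty\omega}$-reduction to the CSP of any $\mathcal V$-compatible structure.
\end{corollary}

\subsubsection{Singleton algorithms are no exception}
Many tractable infinite templates have only essentially injective polymorphisms, and therefore no Taylor polymorphism. The known uniform algorithms for such templates run a relaxation on a finite sample, once for each local assignment, and discard the assignments which fail~\cite{Mot,Zhuk25}. In Section~\ref{sec:tests} we associate an algorithmic scheme of this kind, the \emph{$\Sigma$-test}, with every system $\Sigma$ of Taylor identities. Theorem~\ref{thm:main} is a consequence of the following result.

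\begin{theorem}\label{thm:fooling}
Let $\Sigma$ be a Taylor condition, let $\ell\geq1$, and let $\cR$ be an $L^\omega_{\infty\omega}$-interpretation defined on graphs. Then there are finite graphs $G$ and $G'$ such that $G'$ is 3-colourable, $G$ is not, and $(\cR(G),\cR(G'))$ passes the $\Sigma$-test of level $\ell$.
\end{theorem}

By Ol\v s\'ak's theorem~\cite{Ols}, a single condition $\Sigma$ is satisfied in all idempotent Taylor algebras, so a single pair of graphs serves for all of them. For the Bodirsky-Pinsker conjecture we obtain that a whole family of algorithms respects the conjectured border, without any complexity-theoretic assumption.

\begin{corollary}\label{cor:BP}
Suppose that $\CSP(\st A)$ has an $L^\omega_{\infty\omega}$-reduction to a CSP which is solved by a fixed level of a $\Sigma$-test or of cohomological consistency. Then $\CSP(\st K_3)$ has no $L^\omega_{\infty\omega}$-reduction to $\CSP(\st A)$. In particular, $\st A$ does not pp-construct $\st K_3$.
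\end{corollary}

\subsubsection{Weaker identities do not suffice}

\begin{theorem}\label{thm:sharp}
There is a countable homogeneous structure $\st M$ with two binary relations whose polymorphisms satisfy a non-trivial height-1 condition, and such that $\CSP(\st K_3)$ has a positive quantifier-free reduction to $\CSP(\st M)$.
\end{theorem}

This structure does not pp-construct $\st K_3$, since pp-constructions preserve height-1 conditions~\cite{BOP}. It is not finitely bounded.

\subsubsection{Phylogeny CSPs}
It was asked in~\cite{PRSSW} whether tractable phylogeny CSPs can be solved by a uniform algorithm that combines local consistency with numeric relaxation. They can, and so Corollary~\ref{cor:BP} applies to them.

\begin{theorem}\label{thm:phylo}
Let $\st A$ be a phylogeny template on the tractable side of the classification in~\cite{BJP}, and let $\ell\geq3$ bound the arities of its relations. Then cohomological consistency of level $\ell$ solves $\CSP(\st A)$. For instances with $n$ variables it suffices to run it on one sample of size at most $8n^3$.
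\end{theorem}

\subsection{Related work}
Datalog reductions between finite-domain (P)CSPs were studied by Atserias, Bulatov, and Dawar~\cite{ABD} and by Dalmau and Opr\v sal~\cite{DO}. For finite targets, a statement in the direction of Theorem~\ref{thm:main} appears in~\cite{Samp}. Dawar and Hella~\cite{DH} proved inexpressibility results for quantifiers closed under near-unanimity operations. Lower bounds for individual affine hierarchies are known, also for approximate colouring and with good quantitative bounds~\cite{CN,CZ,CGP,LP}. Our result is qualitative, but it uses no property of the algebra other than a Taylor identity.

The idea of Section~\ref{sec:sharing} comes from private circuits~\cite{ISW}, where a computation is hidden from an adversary who probes few wires, and from the amplification of such privacy by recursion~\cite{AIS}. We replace equality of probability distributions by equality of terms. Theorem~\ref{thm:sharp} uses the height-1 conditions of graphs from~\cite{BMOOPW}.

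\subsection{Organization of this paper}
Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:sharing} contains the main construction. In Section~\ref{sec:graphs} we deduce Theorems~\ref{thm:main} and~\ref{thm:fooling} and their corollaries, and prove Theorem~\ref{thm:sharp}. Section~\ref{sec:phylo} treats phylogeny CSPs, and Section~\ref{sec:conclusion} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Logical reductions}
The logic $L^w_{\infty\omega}$ has $w$ variables and allows infinite conjunctions and disjunctions. The union of these logics is $L^\omega_{\infty\omega}$. We use the following standard fact~\cite{KV}. Consider a family of partial isomorphisms of size at most $w$ between two structures. If it is closed under restrictions, and its members of size less than $w$ can be extended back and forth within the family, then its members preserve all $L^w_{\infty\omega}$-formulas.

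An \emph{$L^\omega_{\infty\omega}$-interpretation} $\cR$ of dimension $d$ has finitely many sorts, each given by a formula with at most $d$ free variables. The elements of $\cR(\st X)$ are the pairs consisting of a sort and a tuple satisfying its formula. The relations are given by one formula for each relation symbol and each tuple of sorts. Allowing a definable factorization would make no difference: closing the relations under the equivalence, instead of factoring by it, gives a homomorphically equivalent output.

We call $\cR$ a \emph{reduction} from $\CSP(\st A)$ to $\PCSP(\st S_1,\st S_2)$ if $\st X\to\st A$ implies $\cR(\st X)\to\st S_1$, and $\cR(\st X)\to\st S_2$ implies $\st X\to\st A$. For $\st S_1=\st S_2$ we obtain reductions between CSPs. Reductions compose, and pp-constructions yield Datalog reductions~\cite{ABD,BOP}.

\subsection{Taylor conditions and terms}
A \emph{Taylor condition} $\Sigma$ is a finite set of identities as in the introduction, for one symbol $t$ with a non-empty finite set $\Omega$ of argument positions. We also require that both $x$ and $y$ occur on both sides of every identity.

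This requirement is harmless. Given a Taylor operation, add three dummy arguments and fill them with $x,y,x$ on both sides of each identity. For each dummy position, add an identity which differs only there and has $x$ and $y$ in the other two dummy positions.

Let $T(A)$ be the algebra freely generated by the set $A$ subject to $\Sigma$. Every map $A\to T(B)$ extends to a homomorphism $T(A)\to T(B)$, which we call \emph{substitution}. By the requirement above, all terms representing $\tau\in T(A)$ contain the same generators. We call them the \emph{leaves} of $\tau$. If the leaves are functions, then $\tau|_W$ is obtained by restricting each of them to $W$.

\subsection{Singleton tests}\label{sec:tests}
Let $\st X$ and $\st S$ be finite structures. Throughout this subsection, $W$ ranges over the subsets of $X$ of size at most $\ell$, and $\cH$ is a non-empty family of homomorphisms $\st X[W]\to\st S$ which is closed under restrictions. We write $\cH_W$ for its members with domain $W$.

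The pair $(\st X,\st S)$ \emph{passes the $\Sigma$-test of level $\ell$} if there is such a family with the following property. For every $h\in\cH$ there are $\tau_W\in T(\cH_W)$ such that $\tau_W|_{W'}=\tau_{W'}$ whenever $W'\subseteq W$, and $h$ is the only leaf of $\tau_{\dom h}$.

\emph{Cohomological consistency} of level $\ell$~\cite{OC} is defined in the same way, with formal integer linear combinations $\mu_W$ of members of $\cH_W$ in place of terms, and with $\mu_{\dom h}=h$. The coefficients of each $\mu_W$ then sum to $1$. This test runs in polynomial time: repeatedly delete the assignments $h$ for which the linear system has no integer solution, together with their extensions.

Both tests are passed if $\st X\to\st S$. If $(\st X,\st S)$ passes and $\st S\to\st S'$, then $(\st X,\st S')$ passes, by composing all assignments with the homomorphism. A test \emph{solves} $\CSP(\st A)$ if $\st X\to\st A$ holds whenever $(\st X,\st S)$ passes for some finite substructure $\st S$ of $\st A$.

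\begin{lemma}\label{lem:tests}
\begin{enumerate}
\item If $\st D$ has a polymorphism satisfying $\Sigma$, and $\ell\geq1$ bounds the arities of its relations, then the $\Sigma$-test of level $\ell$ solves $\CSP(\st D)$.
\item Let $\Sigma$ consist of the Ol\v s\'ak identities
\[
t(y,x,x,x,y,y)\approx t(x,y,x,y,x,y)\approx t(x,x,y,y,y,x).
\]
Every pair which passes the $\Sigma$-test passes cohomological consistency of the same level.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), evaluate each $\tau_W$ coordinatewise with the polymorphism. This gives homomorphisms $\st X[W]\to\st D$ which agree on intersections, and their union is a homomorphism. For (2), evaluate each $\tau_W$ with the operation $x_2+x_3-x_4$, which satisfies $\Sigma$.
\end{proof}

\section{Taylor identities share secrets}\label{sec:sharing}

Fix a Taylor condition $\Sigma$. A \emph{formula} $\Phi$ consists of finitely many Boolean variables and constraints. Each constraint $C$ has a non-empty scope $W_C$ and a set of allowed assignments, and every variable lies in some scope. A set of variables is \emph{$K$-small} if it is covered by at most $K$ scopes. We write $\Sol(W)$ for the set of assignments on $W$ which satisfy all constraints with scope contained in $W$.

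A \emph{$K$-system} is a family of elements $\tau_W\in T(\Sol(W))$, one for each $K$-small $W$, such that $\tau_W|_{W'}=\tau_{W'}$ for $W'\subseteq W$. Let $0\leq J\leq K$. We say that $\Phi$ is \emph{$(J,K)$-flexible} if there is a set $\cH$ of assignments on $J$-small sets, containing the empty assignment, with the following property: for every $h\in\cH$ there is a $K$-system in which $h$ is the only leaf of $\tau_{\dom h}$, and all leaves of $\tau_W$ belong to $\cH$ whenever $W$ is $J$-small.

\begin{proposition}\label{prop:flexible}
For all $0\leq J\leq K$ there is an unsatisfiable $(J,K)$-flexible formula.
\end{proposition}

We shall transform $\Phi$ into a formula $\Phi'$ in such a way that any $K$ constraints of $\Phi'$ reveal only $K-1$ constraints of $\Phi$.

\subsection{Sharing a bit}
Let $I=\Omega\times\{1,2\}$. For $i\in I$ and $b\in\{0,1\}$ we define a map $p_i^b\colon\Omega\to\{0,1\}$. If $i=(\nu,1)$, choose an identity of $\Sigma$ whose sides differ in position $\nu$, and let $p_i^0$ and $p_i^1$ be its two sides, reading $x$ as $0$ and $y$ as $1$. If $i=(\nu,2)$, let both maps be the indicator function of $\nu$.

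A \emph{sharing of $b$} is a tuple $(p_i^b(\nu))_{i\in I}$ with $\nu\in\Omega$. It determines $\nu$, and then also $b$. Hence no tuple is a sharing of both bits, and the zero tuple is not a sharing. A single entry, in contrast, carries no information: for all elements $e_0,e_1$ of an algebra satisfying $\Sigma$, and all $i\in I$,
\begin{equation}\label{eq:pad}
t\big((e_{p_i^0(\nu)})_{\nu\in\Omega}\big)=t\big((e_{p_i^1(\nu)})_{\nu\in\Omega}\big).
\end{equation}

For $F\colon\Omega^r\to A$, let $\langle F\rangle\in T(A)$ be the full term of depth $r$ whose leaf at address $\omega$ is $F(\omega)$. The first coordinate of $\omega$ corresponds to the outermost occurrence of $t$.

\begin{lemma}\label{lem:pad}
Fix $s\leq r$ and $i\in I$. Suppose that $F$ has the form
\[
F(\omega)=H\big((\omega_j)_{j\neq s},\,p_i^{b}(\omega_s)\big),
\]
where the bit $b$ is a function of $\omega_1,\dots,\omega_{s-1}$. Then $\langle F\rangle$ does not depend on this function.
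\end{lemma}
\begin{proof}
Fix $\omega_1,\dots,\omega_{s-1}$. The subterm at this address is one of the two sides of~\eqref{eq:pad}, where $e_0,e_1$ are obtained from $H$ and do not depend on $b$.
\end{proof}

\subsection{The construction}
For every variable $x$ of $\Phi$, the formula $\Phi'$ has variables $x_i$, $i\in I$, called the \emph{shares} of $x$.

Let $C$ be a constraint of $\Phi$, and let $y_1,\dots,y_n$ enumerate the shares of the variables in $W_C$. An assignment $a\in\{0,1\}^n$ to them is \emph{bad} if it does not arise by sharing, variable by variable, an assignment allowed by $C$. For every bad $a$ we add a \emph{gadget} $g=(C,a)$. It has private variables $z_{j,i}$ ($0\leq j\leq n$) and $u_{j,i}$ ($1\leq j\leq n$) for $i\in I$, and the following constraints.
\begin{itemize}
\item \emph{Start:} $(z_{0,i})_{i\in I}$ is a sharing of $0$.
\item \emph{End:} $(z_{n,i})_{i\in I}$ is a sharing of $1$.
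\item \emph{Switches:} for all $i\in I$ and $1\leq j\leq n$, the two ternary constraints
\[
u_{j,i}=[y_j=a_j]\cdot z_{j-1,i}\qquad\text{and}\qquad u_{j,i}=[y_j=a_j]\cdot z_{j,i}.
\]
\end{itemize}
Here $[\,\cdot\,]$ is the truth value. Since the zero assignment is bad, every share lies in a scope.

\begin{lemma}\label{lem:sound}
If $\Phi'$ is satisfiable, then so is $\Phi$.
\end{lemma}
\begin{proof}
If a solution gave the shares of $W_C$ a bad assignment $a$, then the switches of $(C,a)$ would force $z_{0,i}=z_{n,i}$ for all $i$, which is impossible. So the shares of each variable form a sharing of a unique bit, and these bits satisfy $\Phi$.
\end{proof}

Let $U$ be a set of variables of $\Phi'$, and let $U_g$ be the set of private variables of $g$ in $U$. The gadget $g$ is \emph{exposed} by $U$ if $U_g$ is not contained in the scope of a single constraint. Let $Y(U)$ consist of
\begin{itemize}
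\item the shares in $U$;
\item the share $y_j$ of a gadget, whenever one of its variables $u_{j,i}$ lies in $U$;
\item all the shares $y_1,\dots,y_n$ of every exposed gadget.
\end{itemize}
A variable of $\Phi$ is \emph{exposed} if at least two of its shares lie in $Y(U)$. We write $N(U)$ for the set of exposed variables, and $E(U)$ for the set of exposed variables and gadgets. Both are monotone in $U$.

\begin{lemma}\label{lem:count}
If $K\geq1$ and $U$ is $K$-small in $\Phi'$, then $N(U)$ is $(K-1)$-small in $\Phi$.
\end{lemma}
\begin{proof}
Cover $U$ by at most $K$ constraints. All members of $Y(U)$ are shares of variables in sets $W_C$, where $(C,a)$ is the gadget of one of these constraints. So we are done if at most $K-1$ gadgets occur. Otherwise the $K$ constraints belong to distinct gadgets. Then no gadget is exposed, and each constraint contributes at most one share to $Y(U)$. An exposed variable has two shares in $Y(U)$, and one of them comes from the first $K-1$ constraints.
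\end{proof}

\subsection{Simulating local views}
We refer to the variables of $\Phi$ and the gadgets jointly as \emph{pads}, and order them so that all variables precede all gadgets. A set $E$ of pads is \emph{closed} if $(C,a)\in E$ implies $W_C\subseteq E$. The set $E(U)$ is closed because $|I|\geq2$.

Let $E\supseteq E(U)$ be closed. An assignment $\alpha$ is \emph{suitable} for $E$ if it is defined on the variables in $E$ and satisfies $C$ for all $(C,a)\in E$. Given a suitable $\alpha$ and a map $\omega$ from the pads to $\Omega$, we assign values to the variables of $\Phi'$ as follows.
\begin{itemize}
\item The share $x_i$ gets the value $p_i^b(\omega_x)$, where $b=\alpha(x)$ if $x\in E$, and $b=0$ otherwise.
\item For a gadget $g\in E$, let $b_j=1$ if $(y_1,\dots,y_j)\neq(a_1,\dots,a_j)$, and $b_j=0$ otherwise. For $g\notin E$, let all $b_j$ be $1$ if $U_g$ is contained in the scope of the end constraint, and let all $b_j$ be $0$ otherwise. In both cases, put
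\[
z_{j,i}=p_i^{b_j}(\omega_g),\qquad u_{j,i}=[y_j=a_j]\cdot z_{j,i}.
\]
\end{itemize}
Let $\sigma_U^E(\alpha,\omega)$ be the restriction of this assignment to $U$, and set
\[
\term{U,E,\alpha}=\big\langle\,\omega\mapsto\sigma_U^E(\alpha,\omega)\,\big\rangle .
\]
We may also \emph{freeze} a set of pads. This means that we fix their coordinates in $\omega$ and form the term over the remaining coordinates.

\begin{lemma}\label{lem:sim}
Let $U$, $E$, and $\alpha$ be as above.
\begin{enumerate}
\item Every $\sigma_U^E(\alpha,\omega)$ satisfies all constraints of $\Phi'$ with scope in $U$.
\item If $U'\subseteq U$ and $E'$ is closed with $E(U')\subseteq E'\subseteq E$, then
\[
\term{U,E,\alpha}|_{U'}=\term{U',E',\alpha}.
\]
The same holds if a subset of $E'$ is frozen at the same values on both sides.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), note that $y_j=a_j$ always implies $b_{j-1}=b_j$, so all switches are satisfied. If $g=(C,a)\in E$, then $b_0=0$. Also $b_n=1$, because $\alpha$ satisfies $C$ and $a$ is bad. So the start and the end of $g$ are satisfied. If $g\notin E$, then $g$ is not exposed. Hence, if $U$ contains the scope of its start or its end, then $U_g$ equals that scope, and the bits $b_j$ were chosen correctly.

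For (2), we turn the left side into the right side one pad at a time. The pads in $E'$ are treated by the same rules on both sides.

First let $g\notin E'$ be a gadget with $U'_g\neq\emptyset$. It is not exposed by $U'$. Suppose that $U'_g$ is contained in the scope of a switch, with indices $j,i$. Then the values on $U'_g$ depend on $\omega_g$ only through one bit $p_i^b(\omega_g)$, where $b$ is $b_{j-1}$ or $b_j$. For the first kind of switch this uses $u_{j,i}=[y_j=a_j]\cdot z_{j-1,i}$. The bit $b$ depends only on coordinates of variables, which precede $g$. By Lemma~\ref{lem:pad}, we may replace it by the bit used on the right side.

Otherwise $U'_g$ consists of at least two variables of the start, or of at least two variables of the end. If $g\notin E$, then $U_g$ lies in the same scope. So, whether or not $g\in E$, both sides use $b_0=0$ in the first case and $b_n=1$ in the second, and nothing has to be changed.

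After these changes, the values on $U'$ depend only on the coordinates $\omega_g$, the shares in $Y(U')$, and the shares of variables in $E'$. A variable $x\notin E'$ has at most one share in $Y(U')$. By Lemma~\ref{lem:pad}, we may therefore replace its bit by $0$. This yields the right side. Lemma~\ref{lem:pad} was only applied to pads outside $E'$, so freezing does not affect the argument.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flexible}]
The formula with one variable and one constraint allowing nothing is unsatisfiable and $(0,0)$-flexible. Let $K\geq\max(J,1)$, and put $J^-=\max(J-1,0)$. We show:
\[
\text{if $\Phi$ is $(J^-,J+K-1)$-flexible, then $\Phi'$ is $(J,K)$-flexible.}
\]
By Lemma~\ref{lem:sound}, the proposition then follows by lexicographic induction on $(J,K)$.

Let $\cH$ witness the hypothesis. Define $\cH'$ as the set of leaves of the terms $\term{U,E(U),\alpha}$, where $U$ is $J$-small and $\alpha\in\cH$ has domain $N(U)$. It contains the empty assignment. Fix $h\in\cH'$, arising from $U_0$ and $\alpha_0$, and let $(\tau_W)$ be a $(J+K-1)$-system for $\alpha_0$ as in the definition of flexibility.

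Cover $U_0$ by at most $J$ constraints. Let $P$ be the smallest closed set containing their gadgets, and let $Z$ be the set of variables in $P$. Then $Z$ is $J$-small and $E(U_0)\subseteq P$. Every leaf $\gamma$ of $\tau_Z$ extends $\alpha_0$ and is suitable for $P$. By Lemma~\ref{lem:sim}(2),
\[
\term{U_0,P,\gamma}=\term{U_0,E(U_0),\alpha_0},
\]
so $h$ is a leaf of the left side. The assignment $\sigma_{U_0}^P(\gamma,\omega)$ depends only on $\omega|_P$. We can therefore choose $\omega^\gamma\in\Omega^P$ for which it equals $h$.

Let $U$ be $K$-small. By Lemma~\ref{lem:count}, the set $W_U=Z\cup N(U)$ is $(J+K-1)$-small. Define $\tau'_U$ by substituting, for each leaf $\alpha$ of $\tau_{W_U}$, the term
\[
\term{U,P\cup E(U),\alpha}\quad\text{with $P$ frozen at }\omega^{\alpha|_Z}.
\]
By Lemma~\ref{lem:sim}(1), all leaves of $\tau'_U$ are local solutions. If $U'\subseteq U$, then by Lemma~\ref{lem:sim}(2) the substituted term restricts to the corresponding term for $U'$, which depends only on $\alpha|_{W_{U'}}$. Since $\tau_{W_U}$ restricts to $\tau_{W_{U'}}$, we get $\tau'_U|_{U'}=\tau'_{U'}$. So $(\tau'_U)$ is a $K$-system. By the choice of the $\omega^\gamma$, the only leaf of $\tau'_{U_0}$ is $h$.

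Finally, let $U$ be $J$-small. Each leaf of $\tau'_U$ is also a leaf of an unfrozen term
\[
\term{U,P\cup E(U),\alpha}=\term{U,E(U),\alpha|_{N(U)}},
\]
where $\alpha|_{N(U)}$ is a leaf of $\tau_{N(U)}$. Since $N(U)$ is $J^-$-small, $\alpha|_{N(U)}$ belongs to $\cH$. So the leaf belongs to $\cH'$.
\end{proof}

\section{From formulas to graphs}\label{sec:graphs}

\subsection{Fooling an interpretation}
An interpretation in $L^\omega_{\infty\omega}$ can use negation and inspect the whole input. We neutralize this by placing our formula inside a generic graph.

A graph has the \emph{$k$-extension property} if, for every set of fewer than $k$ vertices, every pattern of adjacencies to this set is realized by a vertex outside it.

\begin{lemma}\label{lem:ext}
Let $Z_1,\dots,Z_k$ be disjoint independent sets in a finite graph. One can add finite sets $N_1,\dots,N_k$ of new vertices, and edges incident with them, so that the result has the $k$-extension property and each $Z_i\cup N_i$ is independent.
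\end{lemma}
\begin{proof}
Let $|N_i|=n$, and include each permitted edge independently with probability $1/2$. A set of fewer than $k$ vertices misses some $Z_i\cup N_i$. A given pattern over it is thus unrealized with probability at most $(1-2^{-k})^n$. There are only polynomially many sets and patterns in $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fooling}]
Let $d\geq1$ bound the dimension of $\cR$, and let $w\geq 1$ be such that its formulas are in $L^w_{\infty\omega}$. Put $k=2w$ and $K=2d\ell$. Let $\Phi$ be unsatisfiable and $(K,K)$-flexible, witnessed by $\cH$.

\smallskip\emph{Step 1: a graph for $\Phi$.}
Apply the textbook reduction from satisfiability to 3-colouring. The resulting graph $X$ has a palette triangle, a vertex for each variable, and a private subgraph for each constraint. A colouring of the palette and of the variables extends to this subgraph if and only if it encodes an allowed assignment. Fix one such extension for each allowed assignment.

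The \emph{support} of a vertex is $\emptyset$ for the palette, $\{x\}$ for the vertex of $x$, and $W_C$ for the private vertices of $C$. Each $\alpha\in\Sol(W)$ defines a proper colouring $c_\alpha$ of the vertices with support in $W$, and the colour of a vertex depends only on the restriction of $\alpha$ to its support. The graph $X$ is not 3-colourable.

\smallskip\emph{Step 2: generic extensions.}
Add to $X$ a clique $\{q_1,\dots,q_k\}$, joined to all of $X$, and apply Lemma~\ref{lem:ext} with $Z_i=\{q_i\}$. The resulting graph $Y$ is not $(k+3)$-colourable, whereas $Y\setminus X$ is $k$-colourable.

Now replace each vertex $v$ of $X$ by three vertices $(v,1),(v,2),(v,3)$, having the same neighbours in $Y\setminus X$ as $v$. Join $(v,i)$ and $(v',j)$ if $vv'$ is an edge and $i\neq j$. Apply Lemma~\ref{lem:ext} to the $k$ colour classes of $Y\setminus X$. The resulting graph $Y'$ is $(k+3)$-colourable: give $(v,i)$ the colour $k+i$.

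Both $Y$ and $Y'$ have the $k$-extension property. For $\alpha\in\Sol(W)$, let $\varphi_\alpha$ fix $Y\setminus X$ pointwise and send each vertex $v$ in the domain of $c_\alpha$ to $(v,c_\alpha(v))$. Since $c_\alpha$ is proper, $\varphi_\alpha$ is a partial isomorphism from $Y$ to $Y'$.

\smallskip\emph{Step 3: back to three colours.}
For a graph $H$, express its $(k+3)$-colourability by a formula with $k+3$ variables per vertex and one constraint per vertex and per ordered edge. Let $\Gamma(H)$ be the graph of this formula as in Step~1. For ordered pairs which are not edges, we include the private vertices as isolated vertices.

Each vertex of $\Gamma(H)$ is then a tag together with at most two vertices of $H$. The set of tags depends only on $k$. Adjacency is determined by the tags and by the equalities and adjacencies among the underlying vertices. Put $G=\Gamma(Y)$ and $G'=\Gamma(Y')$. Then $G'$ is 3-colourable and $G$ is not.

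Every partial isomorphism from $Y$ to $Y'$ induces one from $G$ to $G'$. The restrictions of these induced maps to at most $w$ vertices have the back-and-forth property. Indeed, fewer than $w$ vertices of $G$ involve at most $k-2$ vertices of $Y$, and the extension property allows us to add two more on either side. Hence the induced maps preserve all formulas of $\cR$.

\smallskip\emph{Step 4: transferring the systems.}
An element of $\cR(G)$ involves at most $2d$ vertices of $X$. For a set $W$ of at most $\ell$ elements, let $\supp W$ be the union of the supports of the vertices involved. This set is $K$-small. By Step~3, for each $\alpha\in\Sol(\supp W)$ the map $\varphi_\alpha$ induces a homomorphism
\[
f_W(\alpha)\colon\cR(G)[W]\to\cR(G').
\]
For $W'\subseteq W$ we have $f_W(\alpha)|_{W'}=f_{W'}(\alpha|_{\supp W'})$.

Consider the family of all $f_W(\alpha)$, where $\alpha\in\cH$ has domain $\supp W$. It is non-empty and closed under restrictions, because $\cH$ is. Given a member $f_{W_0}(\alpha_0)$, take the $K$-system $(\tau)$ for $\alpha_0$, and apply $f_W$ to the leaves of $\tau_{\supp W}$ for each $W$. The resulting terms are as required by the $\Sigma$-test.
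\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\cR$ reduces $\CSP(\st K_3)$ to $\PCSP(\st S_1,\st S_2)$. Let $\Sigma$ be a Taylor condition satisfied in $\st D$, let $\ell$ bound the arities, and take $G,G'$ from Theorem~\ref{thm:fooling}. Then $\cR(G')\to\st S_1\to\st D$. So $(\cR(G),\st S)$ passes the $\Sigma$-test for a finite substructure $\st S$ of $\st D$. Lemma~\ref{lem:tests}(1) gives $\cR(G)\to\st D\to\st S_2$, although $G$ is not 3-colourable.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:variety} and~\ref{cor:BP}]
By Taylor's theorem~\cite{Tay}, an idempotent variety either has a Taylor term, or contains a two-element algebra all of whose operations are projections. In the first case Theorem~\ref{thm:main} applies. In the second case the variety also contains such an algebra with three elements, which is compatible with $\st K_3$.

For Corollary~\ref{cor:BP}, compose the two reductions and repeat the proof of Theorem~\ref{thm:main}, using the assumption that the test solves the target. For cohomological consistency, use Lemma~\ref{lem:tests}(2).
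\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
Consider the finite structures with a reflexive symmetric relation $N$ and an irreflexive symmetric relation $E\subseteq N$ such that $E$ is 3-colourable on every $N$-clique. This class is hereditary and closed under free amalgamation. Let $\st M$ be its Fra\"iss\'e limit.

Given an instance of 3-colouring, let $E$ be its symmetrized edge relation and let $N$ be the full relation. The image of this structure under a homomorphism to $\st M$ is an $N$-clique, and $\st M$ contains a triangle. So such a homomorphism exists if and only if the instance is 3-colourable. This is the required reduction.

Let $H$ be a finite connected triangle-free graph which is not 3-colourable, with its edges oriented arbitrarily. Consider the condition with the identities
\[
f_u(x,y,z)\approx g_{uv}(x,y,z,x,y,z),\qquad f_v(x,y,z)\approx g_{uv}(y,z,x,z,x,y)
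\]
for all edges $uv$. It is non-trivial, since a solution by projections would 3-colour $H$.

Take a copy of $\st M^3$ for each vertex and a copy of $\st M^6$ for each edge, and glue them as the identities prescribe. The two gluing maps $\st M^3\to\st M^6$ are embeddings, and their images have only the constant tuples in common. So two edge copies intersect in a vertex copy or in the constant tuples, and each edge copy is an induced substructure of the result.

Any two elements of an $N$-clique lie in a common edge copy. If one element of the clique lies in no vertex copy, then its edge copy contains the whole clique. Otherwise the non-constant elements of the clique come from pairwise adjacent vertices of $H$, and hence from at most two. In both cases the clique lies in one copy of $\st M^6$. It projects homomorphically to an $N$-clique of $\st M$, so it is 3-colourable. Thus the glued structure embeds into $\st M$, and the embedding provides polymorphisms satisfying the condition.\qed

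\section{Case study: phylogeny CSPs}\label{sec:phylo}

\subsection{Phylogeny templates}
On the leaves of a rooted binary tree, write $A|B$ if $A$ and $B$ lie below different children of one node. The leaves with the ternary relation $\{x\}|\{y,z\}$ form the \emph{leaf structure} of the tree. Let $(\mathbb L;|)$ be the Fra\"iss\'e limit of the finite leaf structures. A \emph{phylogeny template} is a first-order reduct of it with a finite signature.

For a linear subspace $B\leq\mathbb Z_2^r$ containing $(1,\dots,1)$, let $\phi_B(z_1,\dots,z_r)$ say that either all $z_i$ are equal, or
\[
\{z_i:s_i=0\}\,|\,\{z_i:s_i=1\}\quad\text{for some non-constant }s\in B.
\]
An \emph{affine Horn clause} is a disjunction of inequalities $x_i\neq y_i$ and at most one formula $\phi_B$. Bodirsky, Jonsson, and Pham~\cite{BJP} proved that a phylogeny CSP is NP-complete unless its template has a constant endomorphism, or is homomorphically equivalent to one whose relations are defined by conjunctions of affine Horn clauses. These two cases form the tractable side.

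\subsection{Small samples}
Although there are exponentially many trees with $n$ leaves, they fit into a tree of polynomial size. This is known, with a better exponent~\cite{GKLPS}. We include a short proof.

\begin{lemma}\label{lem:sample}
One can construct in time polynomial in $2^j$ a binary tree $U_j$ with at most $8^j$ leaves whose leaf structure embeds all leaf structures of size at most $2^j$.
\end{lemma}
\begin{proof}
Let $s_0=(0)$, and let $s_j$ be the concatenation of $s_{j-1}$, $(j)$, and $s_{j-1}$. Every sequence of positive integers with sum at most $2^j$ is bounded, term by term, by a subsequence of $(2^e)_{e\in s_j}$. To see this, match the middle entry of $s_j$ with a term that has sum at most $2^{j-1}$ on either side, and use induction.

Let $U_0$ be a single leaf. Let $U_j$ be a path from the root with the trees $U_{\min(e,j-1)}$, $e\in s_j$, attached in order, the last two at the same node. Given a tree with between $2$ and $2^j$ leaves, walk down from the root, always to a child with the most leaves. The subtrees off this path and the final leaf have at most $2^{j-1}$ leaves each, and at most $2^j$ in total. By induction, they embed in order into the attached trees. The number of leaves of $U_j$ is at most $8^{j-1}+\sum_{i=1}^j2^i8^{j-i}\leq8^j$.
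\end{proof}

\subsection{Proof of Theorem~\ref{thm:phylo}}
Choose $j$ with $n\leq2^j<2n$. By homogeneity and Lemma~\ref{lem:sample}, a satisfiable instance with $n$ variables maps to the substructure of $\st A$ on a copy of the leaves of $U_j$, and so it passes the test. It remains to show that $\st X\to\st A$ whenever $(\st X,\st S)$ passes for a finite substructure $\st S$.

If $\st A$ has a constant endomorphism, then a constant map is a solution, because every relation used in $\st X$ is non-empty in $\st S$. Otherwise we may assume, by homomorphic equivalence, that all relations are defined by affine Horn clauses. View $S$ as the set of leaves of a binary tree, and let $\cH$ witness the test. Every member of $\cH$ with fewer than $\ell$ variables extends within $\cH$ to any further variable.

Write $x\sim y$ if $h(x)=h(y)$ for all $h\in\cH_{\{x,y\}}$. This is an equivalence relation since $\ell\geq3$. Call a clause of a constraint \emph{active} if $x_i\sim y_i$ for all of its inequalities. An active clause contains a formula $\phi_B$, which holds under every member of $\cH$ on the scope of the constraint.

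\smallskip\emph{Claim.} Let $F$ be a union of at least two $\sim$-classes. There is a non-constant map $s\colon F\to\mathbb Z_2$, constant on classes, such that $(s(z_1),\dots,s(z_r))\in B$ for every active clause whose formula $\phi_B(z_1,\dots,z_r)$ has all its variables in $F$.

\smallskip
Choose $x,y\in F$ and $h\in\cH_{\{x,y\}}$ with $h(x)\neq h(y)$ such that the youngest common ancestor $v$ of these two leaves is as close to the root as possible. For $a\in S$, let $\beta(a)=1$ if $a$ lies below the same child of $v$ as $h(x)$, and $\beta(a)=0$ otherwise. Take the integer combinations $(\mu_W)$ for $h$, and let $s(z)$ be the value of $\beta$ on $\mu_{\{z\}}$, extended linearly, modulo $2$. Then $s(x)=1$, $s(y)=0$, and $s$ is constant on classes.

Consider an active clause as in the claim, and a member $h'\in\cH$ on the scope of its constraint. By the choice of $v$, either all the leaves $h'(z_i)$ lie below $v$, or none does. So the vector $(\beta(h'(z_i)))_i$ is constant, or it records the topmost split of these leaves. In both cases it lies in $B$. The vector $(s(z_i))_i$ is a linear combination of such vectors, which proves the claim.

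\smallskip
Apply the claim recursively, starting with $F=X$. We obtain a binary tree whose leaves are the $\sim$-classes. Every inactive clause holds in it through one of its inequalities. For an active clause, either all $z_i$ are equivalent, or the first split which separates them lies in $B$. Embedding the leaf structure into $(\mathbb L;|)$ gives a homomorphism $\st X\to\st A$.\qed

\section{Conclusion and outlook}\label{sec:conclusion}

We have shown that a Taylor polymorphism, on a domain of any size, prevents a CSP from simulating 3-colouring in $L^\omega_{\infty\omega}$. The Bodirsky-Pinsker conjecture itself is not settled here.

\subsection{From pseudo-Taylor to Taylor}
Within the scope of the conjecture, Corollary~\ref{cor:BP} covers the templates with a Taylor polymorphism, the templates which reduce to those (for instance by the reduction to finite domains in~\cite{BM}), and the templates solved by singleton tests. It does not cover an arbitrary template with a pseudo-Siggers polymorphism. Lemma~\ref{lem:pad} applies an identity deep inside a term, and this is not possible for identities which hold only up to outer embeddings.

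\begin{openquestion}
Let $\st A$ be a reduct of a finitely bounded homogeneous structure. If $\CSP(\st K_3)$ has a Datalog reduction to $\CSP(\st A)$, must $\st A$ pp-construct $\st K_3$?
\end{openquestion}

A negative answer would refute the conjecture unless P${}={}$NP. By Theorem~\ref{thm:sharp}, a positive answer has to use finite boundedness.

\subsection{Counting}
Example~\ref{ex:paths} shows that Theorem~\ref{thm:main} fails for arbitrary polynomial-time reductions. Reductions in fixed-point logic with counting lie in between. Our proof does not reach them, because the graphs in Section~\ref{sec:graphs} can be told apart by counting.

\begin{openquestion}
Does Theorem~\ref{thm:main} hold for reductions in fixed-point logic with counting?
\end{openquestion}

\begin{thebibliography}{99}
\bibitem{AIS} P.~Ananth, Y.~Ishai, and A.~Sahai. Private circuits: a modular approach. CRYPTO 2018.
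\bibitem{ABD} A.~Atserias, A.~Bulatov, and A.~Dawar. Affine systems of equations and counting infinitary logic. \emph{Theoret. Comput. Sci.} 410, 2009.
\bibitem{BOP} L.~Barto, J.~Opr\v sal, and M.~Pinsker. The wonderland of reflections. \emph{Israel J. Math.} 223, 2018.
\bibitem{BJP} M.~Bodirsky, P.~Jonsson, and T.~V.~Pham. The complexity of phylogeny constraint satisfaction problems. \emph{ACM Trans. Comput. Log.} 18, 2017.
\bibitem{BM} M.~Bodirsky and A.~Mottet. Reducts of finitely bounded homogeneous structures, and lifting tractability from finite-domain constraint satisfaction. LICS 2016.
\bibitem{BMOOPW} M.~Bodirsky, A.~Mottet, M.~Ol\v s\'ak, J.~Opr\v sal, M.~Pinsker, and R.~Willard. $\omega$-categorical structures avoiding height 1 identities. \emph{Trans. Amer. Math. Soc.} 374, 2021.
\bibitem{BPP} M.~Bodirsky, M.~Pinsker, and A.~Pongr\'acz. Projective clone homomorphisms. \emph{J. Symb. Log.} 86, 2021.
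\bibitem{Bul} A.~Bulatov. A dichotomy theorem for nonuniform CSPs. FOCS 2017.
\bibitem{CN} S.~O.~Chan and H.~T.~Ng. How random CSPs fool hierarchies: II. STOC 2025.
\bibitem{CZ} L.~Ciardo and S.~\v Zivn\'y. Approximate graph colouring and the hollow shadow. STOC 2023.
\bibitem{CGP} J.~Conneryd, Y.~Ghannane, and S.~Pang. Lower bounds for CSP hierarchies through ideal reduction. SODA 2026.
\bibitem{DO} V.~Dalmau and J.~Opr\v sal. Local consistency as a reduction between constraint satisfaction problems. LICS 2024.
\bibitem{DH} A.~Dawar and L.~Hella. Quantifiers closed under partial polymorphisms. CSL 2024.
\bibitem{GKLPS} P.~Gawrychowski, F.~Kuhn, J.~\L opusza\'nski, K.~Panagiotou, and P.~Su. Labeling schemes for nearest common ancestors through minor-universal trees. SODA 2018.
\bibitem{ISW} Y.~Ishai, A.~Sahai, and D.~Wagner. Private circuits: securing hardware against probing attacks. CRYPTO 2003.
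\bibitem{KV} Ph.~Kolaitis and M.~Vardi. Infinitary logics and 0-1 laws. \emph{Inform. and Comput.} 98, 1992.
\bibitem{LP} M.~Lichter and B.~Pago. Limitations of affine integer relaxations for solving constraint satisfaction problems. ICALP 2025.
\bibitem{Mot} A.~Mottet. Algebraic and algorithmic synergies between promise and infinite-domain CSPs. LICS 2025.
\bibitem{OC} A.~\'O~Conghaile. Cohomology in constraint satisfaction and structure isomorphism. MFCS 2022.
\bibitem{Ols} M.~Ol\v s\'ak. The weakest nontrivial idempotent equations. \emph{Bull. Lond. Math. Soc.} 49, 2017.
\bibitem{PRSSW} M.~Pinsker, J.~Rydval, M.~Sch\"obi, C.~Spiess, and P.~Winkler. Three fundamental questions in infinite-domain constraint satisfaction. arXiv:2502.06621.
\bibitem{Samp} \emph{Sampling as a reduction between constraint satisfaction problems.} arXiv:2612.39370, 2026.
\bibitem{Tay} W.~Taylor. Varieties obeying homotopy laws. \emph{Canad. J. Math.} 29, 1977.
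\bibitem{Zhuk} D.~Zhuk. A proof of the CSP dichotomy conjecture. \emph{J. ACM} 67, 2020.
\bibitem{Zhuk25} D.~Zhuk. Singleton algorithms for the constraint satisfaction problem. arXiv:2509.18434, 2025.
\end{thebibliography}

\end{document}
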